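\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Finiteness of minimal planes]{Finiteness of Minimal Planes in Hyperbolic Space outside a Set of Infinite Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $C^1$ Jordan curves at infinity of $\BH^n$, $n\ge3$, which bound infinitely many minimal planes form a set of infinite codimension. Thus finiteness holds for every member of a generic family of curves with any finite number of parameters. The planes may be unstable, self-intersecting or branched. The same holds for embedded minimal surfaces of fixed genus in $\BH^3$ spanning finitely many curves, and there we show that the exceptional set can be nonempty. The main step is that the curves bounding $m$ minimal surfaces of equal renormalized area have codimension at least $m-1$.
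\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem asks for complete minimal surfaces in $\BH^n$ with a prescribed curve at infinity. Existence goes back to Anderson \cite{A}. This paper is about the number of solutions.

Coskunuzer \cite{C1} proved that a generic $C^{3,\mu}$ Jordan curve at infinity of $\BH^3$ bounds finitely many least area planes. He asked how far the genericity, the regularity and the least area assumption can be relaxed. He later obtained generic uniqueness of least area planes \cite{C2}. Generic finiteness without the least area assumption follows from Alexakis and Mazzeo \cite{AM} for embedded surfaces of fixed genus in $\BH^3$. Fine \cite{F} completed their compactness argument, and proved generic finiteness of minimal disks in $\BH^4$ with $C^{2,\alpha}$ boundary.

These finiteness results apply the Sard--Smale theorem to the boundary map and discard its critical values. A path joining two curves with different numbers of solutions has to meet the critical values, so the results do not cover even generic one-parameter families. We will prove finiteness in generic families with any number of parameters, for all minimal planes, in every dimension, and for curves which are only $C^1$.

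We use the model $\BH^n=\{(x,q):x>0,\ q\in\BR^{n-1}\}$, $n\geq3$. Let $L$ be a finite disjoint union of circles, and let $\E\subset C^1(L,\BR^{n-1})$ be the open set of embeddings. For $\gamma\in\E$ write $\Gamma=\gamma(L)$. A \emph{minimal surface spanning} $\gamma$ is a continuous map $f:\overline\Sigma\to\overline{\BH^n}$ of a compact connected bordered surface with a conformal structure, which is a conformal harmonic map of the interior $\Sigma$ into $\BH^n$ and a homeomorphism of $\partial\Sigma$ onto $\Gamma$. Branch points are allowed. We count surfaces by their images. If $\Sigma$ is the disk $D$, then $f$ is a \emph{minimal plane}. It is a \emph{least area plane} if each compact subdisk has least area among disks with the same boundary.

Submanifolds of $\E$ will always be real analytic and of finite codimension. A subset of $\E$ has \emph{codimension at least} $d$ if it is covered by countably many submanifolds of codimension at least $d$. It has \emph{infinite codimension} if this holds for all $d$. By transversality, a set of codimension at least $d+1$ is meager and is missed by a generic $d$-parameter family of curves. Since $C^{k,\mu}$ is dense in $C^1$, a submanifold of $\E$ meets $C^{k,\mu}$ in a submanifold of the same codimension. So Theorems A and B also hold in every class $C^{k,\mu}$, $k\ge1$.

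\medskip
\noindent\textbf{Theorem A:} \emph{There is a set $\B\subset\E$ of infinite codimension such that the following hold for every $\gamma\in\E\setminus\B$.}
\begin{enumerate}
\item \emph{If $L=S^1$, then $\gamma$ bounds only finitely many minimal planes.}
\item \emph{If $n=3$, then $\gamma$ bounds only finitely many embedded minimal surfaces of each genus.}
\item \emph{No minimal surface spanning $\gamma$, of any topological type, is a smooth limit of pairwise distinct minimal surfaces spanning $\gamma$.}
\end{enumerate}

Two minimal surfaces spanning the same curve have a finite \emph{relative area}
$$\A(f_2,f_1)=\lim_{\eps\to0}\big[\Area(f_2\cap\{x>\eps\})-\Area(f_1\cap\{x>\eps\})\big].$$
For smooth curves this is the difference of the renormalized areas of \cite{AM}. Let $\B_m$ be the set of curves which bound $m$ distinct minimal surfaces, of any topological types, whose relative areas all vanish. We will take $\B=\bigcap_m\B_m$.

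\medskip
\noindent\textbf{Theorem B:} \emph{The set $\B_m$ has codimension at least $m-1$. In particular, every member of a generic $d$-parameter family of Jordan curves bounds at most $d+1$ least area planes.}
\medskip

The exceptional set cannot be removed from parts (2) and (3) of Theorem A.

\medskip
\noindent\textbf{Theorem C:} \emph{There are three coaxial round circles at infinity of $\BH^3$ whose union is spanned by a continuum of congruent, connected, embedded minimal surfaces.}
\medskip

We do not decide whether there are exceptional curves for part (1).

Here is the idea of Theorem B. The differential of the relative area is a difference of Neumann data at infinity \cite{AM}. If $m$ areas agree along a submanifold of codimension less than $m-1$, then the Neumann data $N_j$ satisfy an affine relation $\sum a_jN_j=0$ along it. We differentiate this relation in a rapidly oscillating direction. The symbol of the linearized Dirichlet-to-Neumann map contains a nonzero multiple of $N_j^2$, and this gives $\sum a_jN_j^2=0$. Repeating the step gives all powers, so all $a_j$ vanish. Reading boundary data from such a symbol is a method from inverse problems \cite{LU}; see \cite{ABN} and \cite{MK} for inverse problems involving minimal surfaces. The reduction to finite dimensional analytic sets, on which area is locally constant, follows B\"ohme and Tomi \cite{BT}.

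Section 2 collects facts on analytic sets and on the ends of minimal surfaces. Section 3 gives the space of minimal surfaces an analytic structure, and Section 4 studies the Neumann data. Theorems A and B are proved in Section 5, and Theorem C in Section 6. Section 7 discusses what remains open.

\section{Preliminaries}

Analytic maps below take values in Banach spaces, and $E$ is a separable Banach space.

\begin{lem}[Analytic sets]\label{analytic}
\emph{(a)} Let $Z$ be the zero set of an analytic map $F$ on an open subset of $E\times\BR^K$. There are countably many analytic maps $\tau$ from open subsets of $E$ to $\BR^K$ such that each $(e,t)\in Z$ is joined to one of the points $(e,\tau(e))$ by a piecewise analytic path in $Z\cap(\{e\}\times\BR^K)$.

\emph{(b)} Let $F$ be analytic on a submanifold $S\subset E$, and let $d\ge0$. Then $F^{-1}(0)$ is covered by countably many submanifolds of $S$, each of which lies in $F^{-1}(0)$ or has codimension at least $d$ in $E$.
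\end{lem}

\begin{proof}
(a) Let $K=1$. If $F(e,\cdot)$ vanishes near $t$, use a constant rational $\tau$. If it vanishes to order exactly $k$ at $t$, choose a linear functional $\ell$ with $\ell\,\partial_t^kF(e,t)\ne0$. The equation $\ell\,\partial_t^{k-1}F=0$ locally defines an analytic graph, which contains all nearby zeros of order $k$. By the Lindel\"of property, countably many such graphs suffice. For general $K$, eliminate the variables one at a time.

(b) Suppose $F\not\equiv0$ on a connected chart of $S$. Near a zero of order $k$, some scalar component of $D^{k-1}F$ has nonzero differential and vanishes at all zeros of order $k$. So the zeros are covered by countably many hypersurfaces of $S$. Repeat the argument on these, at most $d$ times.
\end{proof}

Now we turn to minimal surfaces. Let $H$ be a half-space and $r=\dist(\cdot,H)$. On a minimal surface we have, where $r>0$,
$$\Delta\arctan\sinh r=2\,\frac{\tanh r}{\cosh r}\,(1-|\nabla r|^2)\ge0 .$$
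So $b_H=\frac2\pi\arctan\sinh r$ is subharmonic, with values in $[0,1)$. In particular a minimal surface spanning $\gamma$ lies in the convex hull of $\Gamma$. Its induced metric has curvature at most $-1$. By the Ahlfors--Schwarz lemma, $f$ is therefore $1$-Lipschitz for the Poincar\'e metric of $\Sigma$.

The \emph{blow-up} at $p=(x,q)$ is the isometry $T_p(x',q')=(x',q'-q)/x$. Suppose that $\gamma_i\to\gamma$ in $\E$, and that $p_i=(x_i,q_i)$ lies in the convex hull of $\Gamma_i$, with $x_i\to0$. Then $\dist(q_i,\Gamma_i)\le x_i$, since otherwise a hemisphere would separate $p_i$ from $\Gamma_i$. So a subsequence of $T_{p_i}\Gamma_i$ converges to a line $\Lambda$, parallel to the tangent of $\Gamma$ at $\lim p_i$. The convex hulls converge into the vertical half-plane $P_\Lambda$ over $\Lambda$, which must contain $(1,0)$.

Fix a $C^1$ retraction $\varpi$ of a neighborhood of $\Gamma$ onto $\Gamma$, and put $\Pi(x,q)=(x,\varpi(q))$.

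\begin{lem}[Ends]\label{ends}
Let $f$ span $\gamma\in\E$, let $h_0$ be the Poincar\'e metric of $\Sigma$, and write $f^*g_{\BH}=\lambda h_0$. At $\partial\Sigma$ we have $\lambda\to1$ and $\nabla df\to0$ with all derivatives, and the tangent planes of $f$ tend to the vertical planes tangent to $\Gamma$. For small $r$, the map $\Pi\circ f$ is a diffeomorphism of $\{x\circ f<r\}$ onto $(0,r)\times\Gamma$.
\end{lem}

\begin{proof}
Let $z_i$ tend to a point of $\partial\Sigma$, and let $W$ be a small half-disk at that point. Choose Riemann maps $\pi_i:D\to W$ with $\pi_i(0)=z_i$, such that the arcs $\pi_i^{-1}(\partial\Sigma)$ exhaust $\partial D\setminus\{1\}$. The maps $f_i=T_{f(z_i)}\circ f\circ\pi_i$ are harmonic and $1$-Lipschitz. So a subsequence converges smoothly to a holomorphic or antiholomorphic map $f_\infty:D\to P_\Lambda$.

On those arcs the boundary values of $f_i$ are monotone. Identify $\Lambda$ with $\BR$. By Helly's theorem we may assume that the boundary values converge pointwise to a monotone function $\beta:\partial D\setminus\{1\}\to[-\infty,\infty]$. Let $\beta$ be continuous at $\zeta$, and let $H$ be a half-space neighborhood of $\beta(\zeta)$. For large $i$, the function $b_H\circ f_i$ vanishes on a fixed arc about $\zeta$, so it is at most the harmonic measure of the complementary arc. As $H$ is arbitrary, $f_\infty(z)\to\beta(\zeta)$ when $z\to\zeta$.

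So $f_\infty$ or its conjugate is an inner function. By L\"owner's lemma, $\beta$ pushes harmonic measure at $0$ forward to harmonic measure at $(1,0)$. Being monotone, it must be $\beta(e^{i\theta})=\pm\cot(\theta/2)$. Hence $f_\infty$ is an isometry onto $P_\Lambda$. Since $\pi_i^*h_0$ lies between $f_i^*g_\BH$ and the Poincar\'e metric of $D$, the asserted limits follow.

For small $r$, the map $\Pi\circ f$ is now a proper local diffeomorphism, hence a covering. Each component of its domain is a collar of one boundary circle. Since $f$ is a homeomorphism on $\partial\Sigma$, there is only one sheet.
\end{proof}

We need this description uniformly in $f$. At a point of $\Gamma$, take Euclidean coordinates $q=(s,y)\in\BR\times\BR^{n-2}$ with the $s$-axis tangent to $\Gamma$. We call $\{x,|s|,|y|<r\}$ a \emph{box}. A graph $y=u(x,s)$ is minimal if and only if
\begin{equation}\label{mse}
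\cL u:=g^{ab}u_{ab}-\frac2x\,u_x=0,\qquad g_{ab}=\delta_{ab}+u_a\cdot u_b .
\end{equation}
Equivalently, $u$ is critical for $\int x^{-2}\sqrt{\det g}\,dx\,ds$.

\begin{lem}[Uniform collars]\label{collar}
Let $\gamma_i\to\gamma$ in $\E$ and let $f_i$ span $\gamma_i$. The areas of the $f_i$ are locally uniformly bounded. If $p_i$ lies on $f_i$ and $x(p_i)\to0$, then a subsequence of $T_{p_i}f_i$ converges to $P_\Lambda$ smoothly and with multiplicity one.

Consequently, given $\delta>0$, there are $r>0$ and a neighborhood of $\gamma$ with the following property. Every minimal surface spanning a curve in this neighborhood meets each box of size $r$ along $\Gamma$ in a single graph, with $|Du|+x|D^2u|\le\delta$.
\end{lem}

\begin{proof}
By the monotonicity formula \cite{A}, the ratio $\Area(f_i\cap B_R(p))/(\cosh R-1)$ is nondecreasing in $R$. By Lemma \ref{ends} its limit is the visual length of $\Gamma_i$ from $p=(x,q)$, namely
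$$\int_{\Gamma_i}\frac{2x}{x^2+|q-q'|^2}\,d\ell(q').$$
This gives the area bounds. For $p=p_i$ the integral tends to $2\pi$, by dominated convergence. So a varifold limit of $T_{p_i}f_i$ is stationary, integral, nonzero, supported in $P_\Lambda$, and has area ratios at most those of $P_\Lambda$. By the constancy theorem it is $P_\Lambda$ with multiplicity one. Allard's theorem \cite{Al1} gives smooth convergence.

The bounds on $Du$ and $xD^2u$ now follow by contradiction. The projection to the $(x,s)$-plane is then a covering in each box, and it has one sheet by Lemma \ref{ends}.
\end{proof}

From now on $\delta$ is a fixed small constant, and we shrink boxes without comment. We say that $f_i$ \emph{converges} to $f$ if the boundary curves converge in $\E$ and, after reparametrization by a common $\Sigma$, the maps and the conformal structures converge smoothly on compact subsets of $\Sigma$. This is the meaning of a smooth limit in Theorem A. For smoother curves, results like the next lemma are in \cite{AM} and \cite{F}.

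\begin{lem}[Compactness]\label{compact}
Let $f_i$ span $\gamma\in\E$. Suppose that they are minimal planes, or that $n=3$ and they are embedded and of bounded genus. Then a subsequence converges to a minimal surface spanning $\gamma$.
\end{lem}

\begin{proof}
For planes, fix a small $r$ and arrange that $x(f_i(0))=r$. By Lemma \ref{collar}, the inverses $\psi_i$ of $\Pi\circ f_i$ on $(0,r)\times\Gamma$ are uniformly quasiconformal. By reflection they extend to embeddings of $(-r,r)\times\Gamma$ in $\BC\setminus\{0\}$ which take $\{0\}\times\Gamma$ onto $\partial D$. So a subsequence converges locally uniformly to a quasiconformal embedding. The maps $f_i\circ\psi_i$ are uniformly Lipschitz in the Euclidean sense and are the identity on $\Gamma$. Hence a subsequence of $f_i$ converges uniformly near $\partial D$, and the limit maps $\partial D$ homeomorphically onto $\Gamma$. Inside $D$ the maps are harmonic and $1$-Lipschitz, so they subconverge smoothly.

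In the second case we use \cite{W}. Properly embedded minimal surfaces in a $3$-manifold with locally bounded area and genus subconverge to a smooth properly embedded minimal surface, and the convergence is smooth on components of multiplicity one. Here every component of the limit reaches infinity, where the multiplicity is one by Lemma \ref{collar}. The collars of the limit are bi-Lipschitz to $(0,r)\times\Gamma$, so it spans $\gamma$ in our sense.
\end{proof}

\begin{lem}[Decay]\label{decay}
Let $u_1,u_2$ be two graphs as in Lemma \ref{collar} with the same boundary values, and let $w=u_2-u_1$. On a smaller box,
$$|w|+x|Dw|\le C\,x^{11/4}\sup(|w|/x).$$
\end{lem}

\begin{proof}
Use the coefficients of $u_1$ in $\cL$. Then $|\cL w|\le C\delta|Dw|/x$. Where $\rho=|w|$ is positive, with norms taken in $g^{ab}$,
$$\cL\rho\ \ge\ \frac{|Dw|^2-|D\rho|^2}{\rho}-\frac{C\delta}x|Dw|\ \ge\ -C\delta\Big(\frac{|D\rho|}x+\frac\rho{x^2}\Big).$$
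For $c\geq0$ put
\begin{equation}\label{barrier}
\psi=x^{3/4}\big(16x^2+(s-s_0)^2+c\big).
\end{equation}
Then $x|D\psi|+x^2|D^2\psi|\le C\psi$ and $\psi_{xx}+\psi_{ss}-2\psi_x/x\le-\psi/(2x^2)$. So $\cL\psi\le-\psi/(4x^2)$, and $\rho/\psi$ has no positive interior maximum. If $c>0$, then $\rho/\psi\to0$ as $x\to0$. On the other three sides, $\rho/\psi\le C\sup(|w|/x)$. Let $c\to0$ and take $s=s_0$. Interior estimates at scale $x$ then give the bound on $Dw$.
\end{proof}

\section{The Space of Minimal Surfaces}

In this section we describe the minimal surfaces near a given one by analytic equations. We let the conformal structure vary, so that branch points need no special treatment.

Let $f_0:\Sigma\to\BH^n$ span $\gamma_0$, and put $x_0=x\circ f_0$. Fix $0<\alpha<1$. H\"older spaces on $\Sigma$ are the uniform ones for the Poincar\'e metric $h_0$, which has bounded geometry.

Given $\eta\in C^1(L,\BR^{n-1})$, extend $\eta\circ\gamma_0^{-1}$ to $\BR^{n-1}$ using $\varpi$ and a cutoff, mollify it at scale $x$, and compose with $f_0$. We get a horizontal vector function $\widetilde\eta$ on $\Sigma$, linear in $\eta$, with $|\nabla^k\widetilde\eta|\le C_kx_0\|\eta\|_{C^1}$ for $k\ge1$. Let $X$ be the space of pairs $(v,\mu)$, where $v\in C^{2,\alpha}(\Sigma,\BR^n)$ and $\mu$ is a trace-free symmetric $2$-tensor of class $C^{1,\alpha}$. Put
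\begin{equation}\label{ansatz}
f=f_0+\widetilde{\gamma-\gamma_0}+x_0v,\qquad h=h_0+\mu .
\end{equation}

\begin{thm}\label{chart}
There are a neighborhood $\mathcal O$ of $(\gamma_0,0)$ in some $\E\times\BR^K$, an analytic map $(v,\mu):\mathcal O\to X$ vanishing at $(\gamma_0,0)$, and the zero set $Z\subset\mathcal O$ of an analytic map, with the following properties.
\begin{enumerate}
\item For $(\gamma,t)\in Z$, formula \eqref{ansatz} defines a minimal surface spanning $\gamma$.
\item If $f_i$ spans $\gamma_i$ and converges to $f_0$, then for large $i$ it is a reparametrization of the surface given by some $(\gamma_i,t_i)\in Z$, with $t_i\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tau_h$ be the tension field, and define
$$F(\gamma,v,\mu)=\Big(x_0^{-1}\tau_h(f),\ \ f^*g_\BH-\tfrac12\operatorname{tr}_h(f^*g_\BH)\,h,\ \ \dv_{h_0}\mu\Big)$$
with values in $C^{0,\alpha}\times C^{1,\alpha}\times C^{0,\alpha}$. It is rational in $v$, $x_0^{-1}\nabla f$, $x_0^{-1}\nabla^2f$, $\mu$ and $\nabla\mu$, so it is analytic near $(\gamma_0,0,0)$. Its zeros are conformal harmonic maps. They span $\gamma$, because $h$ is quasiconformal to $h_0$ and so has the same border.

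\emph{Reduction to finite dimensions.} Let $(L_1,L_2,L_3)$ be the derivative of $F$ in $(v,\mu)$ at $(\gamma_0,0,0)$. We claim that it has a left inverse modulo compact operators. Regard $V=x_0v$ as a section of $f_0^*T\BH^n$. Then $L_3=\dv\mu$ and
$$x_0L_1=\Delta V-\mathcal RV-df_0(\dv\mu)-\langle\mu,\nabla df_0\rangle,\qquad L_2=\mathcal DV-\lambda\mu .$$
Here $\mathcal R$ is symmetric with eigenvalues $\lambda$ and $2\lambda$, and $\mathcal D$ is a first order operator with uniformly smooth coefficients.

By the maximum principle and Schauder estimates, $\Delta-\mathcal R-(1-\lambda)$ is an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$. By Lemma \ref{ends}, the terms $(1-\lambda)V$ and $\langle\mu,\nabla df_0\rangle$ define compact operators into $C^{0,\alpha}$. So $V$ is recovered from $L_1$ and $L_3$ modulo a compact operator. Then $L_2$ recovers $\mu$ outside a neighborhood of the finitely many branch points. On that neighborhood we apply an interior parametrix to $L_3$, since $\dv$ is elliptic on trace-free tensors in dimension two. This proves the claim.

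Let $Q$ be the left inverse. The derivative of $QF$ in $(v,\mu)$ is the identity plus a compact operator. Lyapunov--Schmidt reduction gives an analytic map $(v,\mu)(\gamma,t)$ which parametrizes a set containing all nearby zeros of $QF$. Let $Z$ be the set of $(\gamma,t)$ at which $F$ itself vanishes. Then (1) holds.

\emph{Proof of (2).} Put $\hat f_i=f_0+\widetilde{\gamma_i-\gamma_0}$. On compact sets, $f_i$ and $\hat f_i$ both converge to $f_0$. At points tending to infinity, their blow-ups converge to the same half-plane, by Lemma \ref{collar}. So the collars of $f_i$ are normal graphs over those of $\hat f_i$, tending to zero uniformly with all derivatives. Splice this parametrization with the given one along compact annuli. Then $f_i$ has the form \eqref{ansatz}, with $(v_i,\mu_i)\to0$ in every $C^k$.

It remains to arrange that $\dv\mu_i=0$. Pull back by $\exp Y$, where $Y$ is a small $C^{2,\alpha}$ vector field, and rescale the metric so that its $h_0$-trace is $2$. The new value of $\dv\mu$ is a $C^1$ function of $(Y,\mu_i)\in C^{2,\alpha}\times C^5$. Since $h_0$ has curvature $-1$, its derivative in $Y$ at the origin is $\Delta-1$, which is invertible. The implicit function theorem gives suitable fields $Y_i\to0$. The resulting pairs are zeros of $F(\gamma_i,\cdot)$ and tend to $0$ in $X$.
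\end{proof}

We call $Z$ a \emph{chart}. For each $\Sigma$, the space of triples consisting of a curve, a map and a conformal structure is separable and metrizable in the $C^1\times C^\infty_{\rm loc}$ topology. So by (2) and the Lindel\"of property, countably many charts represent all minimal surfaces. An \emph{analytic family} over a submanifold $S\subset\E$ is an analytic map $\gamma\mapsto(\gamma,\tau(\gamma))$ from $S$ into a chart.

\begin{lem}[Relative area]\label{area}
The relative area exists. It vanishes for two surfaces joined by a $C^1$ path in a chart along which $\gamma$ is constant. For two analytic families over $S$, it is an analytic function on $S$.
\end{lem}

\begin{proof}
Put $\rho_\eps=x^2/(x^2+\eps^2)$ and $A_\eps(f)=\int_\Sigma\rho_\eps\,dA$. Take a partition of unity on $\{x\ge0\}$ subordinate to boxes near $\Gamma$. By Lemma \ref{decay}, the Euclidean area elements of two graphs with the same boundary differ by $O(x^{7/4})$. Hence $\A(f_2,f_1)$ exists, and
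\begin{equation}\label{rate}
A_\eps(f_2)-A_\eps(f_1)=\A(f_2,f_1)+O(\eps^{3/4})
\end{equation}
locally uniformly in $\gamma$.

Along any $C^1$ path in a chart, minimality gives, in Euclidean terms,
\begin{equation}\label{var}
\frac d{dt}A_\eps(f)=\int_\Sigma\rho_\eps'(x)\,x^{-2}\,\langle\partial_x,\dot f^\perp\rangle\,dA_{\rm Euc}.
\end{equation}
There is no boundary term, since at $x=0$ the conormal is vertical and $\dot f$ is horizontal. If $\gamma$ is constant, then $|f_t-f_{t'}|\le Cx|t-t'|$, so $|\dot f^\perp|\le Cx^{11/4}$ by Lemma \ref{decay}. Then \eqref{var} is $O(\eps^{3/4})$, which proves the second assertion.

For the third, let $\alpha_j$ be the left side of \eqref{rate} with $\eps=2^{-j}$, as a function in local coordinates on $S$. Writing $dA=\frac12\operatorname{tr}_h(f^*g_\BH)\,dA_h$, we see that all $\alpha_j$ extend holomorphically to one complex ball, with $|\alpha_j|\le C2^j$. On the real ball, $|\alpha_{j+1}-\alpha_j|\le C2^{-3j/4}$. Apply the two-constants theorem on the complexifications of real lines. It gives $|\alpha_{j+1}-\alpha_j|\le C2^{-j/2}$ on a smaller complex ball. So $\alpha_j$ converges there to a holomorphic function.
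\end{proof}

\section{The Neumann Data}

In this section the boundary curve is $C^\infty$. In a box we write $b(s)=u(0,s)$.

Regularity at infinity was developed in \cite{HL}, \cite{L} and \cite{T}; see \cite{JX} for recent work in higher codimension. We include a proof because we need the nondegenerate system \eqref{system}. It plays the role that the Willmore equation plays in \cite{F}.

\begin{lem}[Boundary regularity]\label{reg}
The graph $u$ and the function $\omega=u_x/x$ are smooth up to $x=0$, with bounds depending only on the box and on the smooth norms of $b$. The pair $U=(u,\omega)$ solves
\begin{equation}\label{system}
g^{ab}U_{ab}=G(x,U,DU),\qquad U(0,\cdot)=(b,\omega_0),\quad \omega_0=\frac{b''}{1+|b'|^2},
\end{equation}
where $g^{ab}$ is regarded as a function of $(x,\omega,u_s)$ and $G$ is smooth.
\end{lem}

\begin{proof}
Each component of $u-b(s_0)-b'(s_0)(s-s_0)$ is annihilated by $\cL$, and $\cL(2x^2+(s-s_0)^2)<0$. So this function is $O(x^2+(s-s_0)^2)$. Interior estimates at scale $x$ give $|u_x|+|u_s-b'|\le Cx$ and $|D^2u|\le C$.

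Now $w=u-b-\frac12\omega_0x^2$ satisfies $w=O(x^2)$, $\cL w=O(x)$ and $D(\cL w)=O(1)$. The barrier \eqref{barrier} gives $w=O(x^{11/4})$. By interior estimates again, $\omega-\omega_0=O(x^{3/4})$ and $D\omega=O(x^{-1/4})$.

The first equation of \eqref{system} is $g^{ab}u_{ab}=2\omega$. Its $x$-derivative is
$$x\,g^{ab}\omega_{ab}=2(1-g^{xx})\omega_x-2g^{xs}\omega_s-(\partial_xg^{ab})u_{ab}.$$
As functions of $(x,\omega,u_s)$, both $1-g^{xx}$ and $g^{ss}-(1+|u_s|^2)^{-1}$ are divisible by $x^2$, and $g^{xs}$ is divisible by $x$. Also $u_{xs}=x\omega_s$. So the right side is divisible by $x$. Substituting $u_{xx}=\omega+x\omega_x$, and eliminating $u_{ss}$ by the first equation, we obtain \eqref{system}.

Since $\omega$, $xD\omega$ and $D^2u$ are bounded, the same formula gives $|g^{ab}\omega_{ab}|\le C(1+|D\omega|)\in L^3$. The coefficients are Lipschitz, and $\omega$ is continuous with smooth boundary values. So $\omega\in W^{2,3}\subset C^{1,1/3}$ up to the boundary \cite[Chapter 9]{GT}. Schauder theory for \eqref{system} finishes the proof.
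\end{proof}

The \emph{Neumann data} of the graph is $N=\omega_x(0,\cdot)$. Thus
$$u=b+\tfrac12\omega_0x^2+\tfrac13Nx^3+O(x^4).$$
For two surfaces with the same boundary, let $\nu(f_2,f_1)$ be the component of $(0,N_2-N_1)\in\BR^{n-1}$ normal to $\Gamma$. The normal displacement from $f_1$ to $f_2$ is $\frac13x^3\nu+O(x^4)$. So $\nu$ is a globally defined normal field along $\Gamma$. A M\"obius change of coordinates acts on it, at each point, by a linear similarity which does not depend on the surfaces.

\begin{lem}[Unique continuation]\label{uc}
If $\nu(f_2,f_1)$ vanishes on an arc, then $f_1$ and $f_2$ have the same image.
\end{lem}

\begin{proof}
The difference $W=U_2-U_1$ has zero Cauchy data on the arc, and $|g^{ab}W_{ab}|\le C(|W|+|DW|)$. Extend it by zero and apply Aronszajn's theorem \cite{Ar}. The surfaces then share an open piece. They are connected, proper and real analytic, so their images agree.
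\end{proof}

Let $\phi$ be a smooth solution of the linearization of \eqref{mse}, or the difference of two smooth solutions of \eqref{mse}. Then $W=(\phi,\phi_x/x)$ solves a linear system with smooth coefficients and principal part $g^{ab}\partial_a\partial_b$. On a smaller box we have, for $M\ge2$,
\begin{equation}\label{schauder}
\|W\|_{C^{M,\alpha}}\le C_M\big(\|\phi\|_{C^0}+\|W(0,\cdot)\|_{C^{M,\alpha}}\big).
\end{equation}
Indeed, with $\|W\|_{C^0}$ in place of $\|\phi\|_{C^0}$ this is the Schauder estimate. But $\|W\|_{C^0}\le 2\|\phi\|_{C^2}\le\eps\|\phi\|_{C^{2,\alpha}}+C\eps^{-2/\alpha}\|\phi\|_{C^0}$, and the first term is absorbed by the usual iteration on nested boxes.

Let $S\subset\E$ be a submanifold. Each tangent space has a complement spanned by finitely many smooth functions $e_i$, and $S$ is locally a graph in these directions. It follows that smooth curves are dense in $S$, and that smooth vectors are dense in $T_\gamma S$. If $\gamma\in S$ and $\eta\in T_\gamma S$ are smooth, then $\eta$ is the velocity of a path $\gamma+t\eta+\sum c_i(t)e_i$ of smooth curves in $S$. A dot denotes the derivative along this path.

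\begin{lem}[First variation]\label{first}
For an analytic family over $S$, the graphs $u$ depend continuously on smooth $\gamma\in S$, and differentiably along the above paths, in the $C^\infty$ topology. We have $|\dot u|\le C\|\eta\|_{C^1}$ and $|\dot N|\le C\|\eta\|_{C^5}$. For two analytic families,
$$d\A(f_2,f_1)[\eta]=-\int_\Gamma\langle\nu(f_2,f_1),\eta\rangle\,d\ell .$$
\end{lem}

\begin{proof}
By \eqref{ansatz}, $u$ is a Lipschitz function of $\gamma\in S$ in the supremum norm, and it is differentiable where $x>0$. Lemma \ref{reg} gives continuity in $C^\infty$. By \eqref{schauder} the difference quotients are bounded in every $C^M$. This gives differentiability and the bounds.

In a box, the integrand of \eqref{var} is $-\rho_\eps'\,x^{-2}\sqrt{\det g}\;g^{xa}u_a\cdot\dot u\;dx\,ds$. We have $u_2-u_1=\frac13(N_2-N_1)x^3+O(x^4)$ and $\dot u_2-\dot u_1=O(x^3)$. So the two values of $\sqrt{\det g}\;g^{xa}u_a\cdot\dot u$ differ by
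$$x^2\sqrt{1+|b'|^2}\,\langle\nu,\eta\rangle+O(x^3).$$
Sum over a partition of unity and let $\eps=2^{-j}\to0$. The measures $\rho_\eps'\,dx$ tend to the unit mass at $0$, and the derivatives of $\alpha_j$ tend to those of $\A$ by the proof of Lemma \ref{area}.
\end{proof}

The next lemma is the key computation.

\begin{lem}[The symbol]\label{symbol}
Let $u$ be a solution of \eqref{mse} which is smooth up to $x=0$. There are smooth matrix functions $\sigma_k(s)$, $k\geq0$, with the following property. Let $e\in\BC^{n-2}$, and let $\phi_\xi$, $\xi\ge1$, be smooth solutions of the linearized equation such that
$$|\phi_\xi|\le C\xi,\qquad \|\phi_\xi(0,\cdot)-e^{i\xi s}e\|_{C^M}\le C_M\,\xi\quad\text{for all }M.$$
Let $\dot N_\xi=\frac12\partial_x^3\phi_\xi(0,\cdot)$. Then for each test function $\chi$, as $\xi\to\infty$,
\begin{equation}\label{expansion}
\int\chi\,e^{-i\xi s}\dot N_\xi\,ds\ \sim\ \sum_{k\ge0}\xi^{3-k}\int\chi\,\sigma_ke\,ds .
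\end{equation}
At a point where $b'=b''=0$,
\begin{equation}\label{sigma4}
\begin{split}
\sigma_4={}&\tfrac52\,N\otimes N-\tfrac12|N|^2I\\
&+c_1N\otimes b'''+c_2\,b'''\otimes N+c_3(N\cdot b''')I+R(b'''),
\end{split}
\end{equation}
where the constants $c_i$ and the function $R$ are universal.
\end{lem}

\begin{proof}
\emph{The expansion.} At $x=0$ the principal part of the linearization of \eqref{system} is $\partial_x^2+\kappa^2\partial_s^2$, where $\kappa=(1+|b'|^2)^{-1/2}$. The variation $e^{i\xi s}e$ of $b$ gives Dirichlet data equal to $e^{i\xi s}$ times a quadratic polynomial in $\xi$. We seek a formal solution
$$e^{i\xi s}\sum_{k\ge0}\xi^{2-k}W_k(t,s),\qquad t=\xi x .$$
Expanding the coefficients in powers of $x=t/\xi$, we find that $(\partial_t^2-\kappa^2)W_k$ is determined by the earlier terms, while $W_k(0,s)$ is prescribed. There is a unique solution which is $e^{-\kappa t}$ times a polynomial in $t$. Define $\sigma_ke$ to be the second component of $\partial_tW_k(0,s)$.

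By \eqref{schauder} with $M=2$, the true solution $(\phi_\xi,\partial_x\phi_\xi/x)$ is $O(\xi^5)$. Fix any $M$, and truncate the series so late that its error in the equation is bounded in $C^M$. By the Schauder estimate, the true solution differs from the truncated series by $O(\xi^5)$ in $C^M$. After integration by parts, this difference contributes $O(\xi^{6-M})$ to the left side of \eqref{expansion}. This proves the expansion.

\emph{The form of $\sigma_4$.} By construction, $\sigma_k(s)$ is a universal polynomial in the derivatives $D^ju(0,s)$, $j\ge2$, with coefficients depending on $b'(s)$. The construction is equivariant under $O(n-2)$ and under the scalings $u\mapsto c^{-1}u(cx,cs)$. So $\sigma_k$ is even in $u$, and it has weight $k$ when $D^ju$ is given weight $j-1$.

Where $b'=b''=0$ we have $D^2u=0$. There an even polynomial of weight $4$ is a quadratic form in $D^3u$. The entries of $D^3u$ are $u_{sss}=u_{xxs}=b'''$, $u_{xss}=0$ and $u_{xxx}=2N$. By $O(n-2)$-equivariance, the mixed terms have the form stated in \eqref{sigma4}.

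\emph{The term quadratic in $N$.} We may compute it on one example. Let $b=0$, let $N$ be constant, and define $u=u(x)$ by $u'/J=Nx^2$, where $J=\sqrt{1+|u'|^2}$. This solves \eqref{mse} on an interval $[0,r]$, and $J=1+\frac12|N|^2x^4+O(x^8)$. For $\phi=\varphi(x)e^{i\xi s}e$, the linearized equation is
$$(x^{-2}J^{m_1}\varphi')'=\xi^2x^{-2}J^{m_2}\varphi,\qquad
(m_1,m_2)=\begin{cases}(-3,-1)&\text{if }e\parallel N,\\ (-1,1)&\text{if }e\perp N.\end{cases}$$
Take the solution with $\varphi(0)=1$ and $\varphi(r)=0$. It is smooth, because the indicial roots are $0$ and $3$ and $J$ is even. By the maximum principle $0\le\varphi\le1$. So $\varphi(t/\xi)$ has bounded $t$-derivative and converges locally smoothly to $(1+t)e^{-t}$, the bounded solution of the limiting equation.

Green's identity with $\varphi_0=(1+\xi x)e^{-\xi x}$ gives, up to an exponentially small term,
\begin{align*}
\tfrac12\varphi'''(0)-\xi^3&=-\int_0^r x^{-2}\big[(J^{m_1}-1)\varphi'\varphi_0'+\xi^2(J^{m_2}-1)\varphi\varphi_0\big]\,dx\\
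&=-\frac{|N|^2}{2\xi}\int_0^\infty t^2\big(m_1t^2+m_2(1+t)^2\big)e^{-2t}\,dt+o(\xi^{-1})\\
&=-\frac{3m_1+7m_2}{8\xi}\,|N|^2+o(\xi^{-1}).
\end{align*}
So $\sigma_4$ acts as $2|N|^2$ in the direction of $N$, and as $-\frac12|N|^2$ orthogonally to it. This is \eqref{sigma4}.
\end{proof}

\section{Generic Finiteness}

We first treat surfaces which depend analytically on the curve. Theorems A and B then follow from the structure of the charts.

\begin{thm}\label{key}
Let $f_1,\dots,f_m$ be analytic families over a nonempty submanifold $S\subset\E$. Suppose that at each point of $S$ their images are pairwise distinct and their relative areas vanish. Then $S$ has codimension at least $m-1$.
\end{thm}

\begin{proof}
Suppose not. For smooth $\gamma\in S$ put $\nu_j=\nu(f_j,f_1)$, so that $\nu_1=0$. By Lemma \ref{first}, the $m-1$ functionals $\int\langle\nu_j,\cdot\rangle\,d\ell$, $j\geq2$, vanish on $T_\gamma S$. Hence $\nu_2,\dots,\nu_m$ are linearly dependent.

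Choose a smooth curve in $S$ at which their span has the largest dimension. On a $C^\infty$-neighborhood $S'$ of it among the smooth curves of $S$, a fixed subset of the $\nu_j$, $j\ge2$, is a basis of the span. Express one more of them in this basis, and choose the coefficient of $\nu_1$ to make the sum of all coefficients zero. We get numbers $a_j(\gamma)$, one of them equal to $1$, with
$$\sum a_j=0,\qquad\sum a_j\nu_j=0\qquad\text{on }S'.$$
By Cramer's rule and Lemma \ref{first}, the $a_j$ are differentiable along our paths, and $|\dot a_j|\le C\|\eta\|_{C^5}$.

Extend the inner product complex bilinearly. Call a complex normal vector $\zeta$ of $\Gamma$ \emph{admissible} if $n=3$, or if $n\ge4$ and $\zeta\cdot\zeta=0$.

\medskip
\noindent\textbf{Claim:} For every $k\ge0$, every $\gamma\in S'$, every $q\in\Gamma$ and every admissible $\zeta$ at $q$, we have $\sum_ja_j\,(\nu_j(q)\cdot\zeta)^k=0$.
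\medskip

We know this for $k=0,1$. Assume it for all exponents up to some $k\ge1$, and fix $\gamma$, $q$ and an admissible $\zeta_0$. Choose M\"obius coordinates near $q$ in which $q$ is the origin and $b'(0)=b''(0)=0$. Such a change preserves the statement of the claim.

Extend $\zeta_0$ to an admissible vector depending smoothly on the slope $b'$, and let $\zeta(b')$ be its $y$-component. Put $z_j=N_j\cdot\zeta(b')$. The claim concerns the numbers $z_j-z_1$. By the binomial theorem, the induction hypothesis is equivalent to
\begin{equation}\label{moments}
\sum_ja_jz_j^l=0\qquad(0\le l\le k).
\end{equation}
This holds near $s=0$ for all nearby curves of $S'$, and it suffices to extend it to $l=k+1$ at $s=0$.

Take a variation of $\gamma$ supported near $q$, with $\dot b=e^{i\xi s}\zeta_0$ near $s=0$ and $C^M$ norms $O(\xi^M)$. Add a combination of the fixed smooth functions $e_i$, with coefficients $O(\xi)$, so that the result $\eta_\xi$ lies in $T_\gamma S\otimes\BC$. By Lemma \ref{first}, the resulting variations of all $m$ graphs satisfy the hypotheses of Lemma \ref{symbol}. Differentiating \eqref{moments} with $l=k$ in the direction $\eta_\xi$ gives
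$$\sum_j\dot a_jz_j^k+k\sum_ja_jz_j^{k-1}\,N_j\cdot d\zeta[\dot b']+k\sum_ja_jz_j^{k-1}\,\dot N_j\cdot\zeta=0 .$$

Multiply by $\chi e^{-i\xi s}$, where $\chi$ is supported near $0$, and integrate. The first sum contributes $O(\xi^{-M})$ for every $M$, because the $z_j$ are fixed smooth functions and the numbers $\dot a_j$ are $O(\xi^5)$. The second sum contributes a multiple of $\xi$, up to an error of the same kind. The third sum is given by \eqref{expansion}. Let $\sigma_{4,j}$ be the matrix $\sigma_4$ of $f_j$. The coefficient of $\xi^{-1}$ must vanish for every $\chi$, so
$$\sum_ja_jz_j^{k-1}\,(\sigma_{4,j}\zeta_0)\cdot\zeta_0=0\qquad\text{at }s=0 .$$
By \eqref{sigma4} and admissibility,
$$(\sigma_{4,j}\zeta_0)\cdot\zeta_0=c\,z_j^2+c'z_j+c'',$$
where $c'$ and $c''$ do not depend on $j$, and $c=2$ if $n=3$, $c=\frac52$ if $n\ge4$. Together with \eqref{moments} this gives $\sum a_jz_j^{k+1}=0$. The claim follows.

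Now fix $\gamma\in S'$. By Lemma \ref{uc} there is a point $q$ at which the $\nu_j$ are pairwise distinct. Choose a real unit normal $\zeta_1$ at $q$ such that the numbers $\nu_j\cdot\zeta_1$ are pairwise distinct. Put $\zeta=\zeta_1$ if $n=3$. Otherwise put $\zeta=\zeta_1+i\zeta_2$, with $\zeta_2$ a unit normal orthogonal to $\zeta_1$. The claim and the Vandermonde determinant force all $a_j$ to vanish. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Countably many charts represent all minimal surfaces, so we may fix charts $Z_1,\dots,Z_m$. Consider the points $(\gamma,t_1,\dots,t_m)$ for which the $m$ maps \eqref{ansatz} have pairwise distinct images. They form an open set, since the closed images vary continuously in the Euclidean Hausdorff distance. In this open set, the conditions $(\gamma,t_j)\in Z_j$ define the zero set $Z$ of an analytic map.

Apply Lemma \ref{analytic}(a) to $Z$. By Lemma \ref{area}, relative areas do not change along the paths which it provides. So it suffices to fix an analytic map $\tau$, and to consider the curves $\gamma$ for which $(\gamma,\tau(\gamma))$ lies in $Z$ and has vanishing relative areas.

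By Lemma \ref{analytic}(b), the curves with $(\gamma,\tau(\gamma))\in Z$ are covered by countably many submanifolds, each of which has codimension at least $m-1$ or is mapped into $Z$. On those of the second kind the relative areas are analytic, and we apply Lemma \ref{analytic}(b) to these functions. Each resulting submanifold has codimension at least $m-1$ or satisfies the hypotheses of Theorem \ref{key}. So $\B_m$ has codimension at least $m-1$.

Finally, let $f_1,f_2$ be least area planes spanning $\gamma$. For small $\eps$ their parts in $\{x\ge\eps\}$ are disks. By Lemma \ref{decay}, the two boundary curves bound a horizontal annulus of hyperbolic area $O(\eps^{3/4})$. Each disk together with this annulus is a competitor for the other, so $\A(f_2,f_1)=0$. Thus a curve bounding $d+2$ least area planes lies in $\B_{d+2}$, which a generic $d$-parameter family misses.
\end{proof}

\begin{proof}[Proof of Theorem A]
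By Theorem B, the set $\B=\bigcap_m\B_m$ has infinite codimension. By Lemma \ref{compact}, parts (1) and (2) follow from part (3).

So suppose that pairwise distinct surfaces $f_i$ spanning $\gamma$ converge to $f_0$. In a chart $Z$ at $f_0$ they are represented by points $(\gamma,t_i)$ with $t_i\to0$. The fiber $Z_\gamma\subset\BR^K$ is the real zero set of a family of holomorphic functions on a fixed complex ball. Locally finitely many of these functions define it, so it is a real analytic set. Hence a neighborhood of $0$ in $Z_\gamma$ is a finite union of connected analytic manifolds \cite{BM}.

One of these manifolds contains infinitely many $t_i$. By Lemma \ref{area}, the corresponding surfaces have vanishing relative areas. So $\gamma\in\B_m$ for every $m$.
\end{proof}

\section{An Exceptional Boundary}

We now prove Theorem C. The idea is to find a surface without rotational symmetry which spans coaxial circles. In $\BR^3$ this is due to Morgan \cite{M} and to Gulliver and Hildebrandt \cite{GH}.

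\begin{proof}[Proof of Theorem C]
Use the ball model. Let $P$ be the equatorial plane, $C_0$ the equator, and $C_\pm$ the parallel circles at heights $\pm h$. Let $P_+$ be the plane spanning $C_+$. Fix a diameter $\ell$ of $P$, a half-plane $P'\subset P$ bounded by $\ell$, and the rotation $\iota$ by $\pi$ about $\ell$. Take $h$ so small that $P'\cup P_+$ is not area minimizing mod $2$. This is possible, because two nearly coincident unit disks can be replaced by a thin annulus.

Let $M_R$ minimize area mod $2$ with the same boundary as $(P'\cup P_+)\cap B_R(0)$, and let $M$ be a subsequential limit as $R\to\infty$. Then $M$ is area minimizing mod $2$, has boundary $\ell$, and lies in the convex hull of $P'\cup P_+$. It is smooth and embedded away from $\ell$.

A tangent cone at a point of $\ell$ consists of an odd number of half-planes. If there were three or more, two of them would meet at an angle less than $\pi$, and the cone would not minimize. So $M$ is regular along $\ell$ by \cite{Al2}. By Schwarz reflection, $\widehat M=M\cup\iota M$ is a minimal surface without boundary.

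Consider blow-ups at points of $M$ tending to infinity. The convex hulls converge to a plane, or to a half-plane bounded by the limit of $\ell$. The limit of $M$ is a nonzero minimizer mod $2$, and masses converge. So it is this plane or half-plane with multiplicity one. In the first case $\iota M$ disappears in the limit, and in the second it converges to the complementary half-plane. By \cite{Al1}, near infinity $\widehat M$ consists of graphical collars, at most one over each circle.

There is a collar over $C_0$, because $\ell\subset\widehat M$. There is one over $C_+$, and so one over $C_-$. Indeed, a geodesic whose endpoints are close together on opposite sides of $C_+$ meets $M_R$ for all large $R$, within a fixed compact set.

Suppose that $M\setminus\ell$ meets $P$. By the maximum principle $M$ contains $P'$. Then the rest of $M$ has limit set $C_+$, so it is $P_+$. This contradicts the choice of $h$. Hence $\widehat M$ is embedded and $\widehat M\cap P=\ell$.

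The component of $\widehat M$ containing $\ell$ is not $P$, so it has an end other than the one at $C_0$. By symmetry it has all three ends. So $\widehat M$ is connected, has finite topology, and spans $C_-\cup C_0\cup C_+$. Its rotations about the vertical axis through angles in $[0,\pi)$ meet $P$ in different lines, so they are pairwise distinct.
\end{proof}

\section{Concluding Remarks}

\subsection{Genericity:}
The strongest possible form of Theorem A(1) would say that every $C^1$ Jordan curve bounds finitely many minimal planes. We have neither proved nor disproved this. The boundary in Theorem C has three components, so it is not a counterexample. In $\BR^3$, Luo and Wan \cite{LW} recently found a smooth Jordan curve bounding a one-parameter family of minimal disks. Their family is driven by a boundary branch point, and Lemma \ref{ends} excludes such points at infinity of $\BH^n$.

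\subsection{Regularity:}
The $C^1$ condition makes every blow-up of the curve a line, and Sections 2 and 3 rest on this. Smoothness is needed only on a dense subset of each submanifold, where it is automatic. We do not treat rougher curves. Huang, Lowe and Seppi \cite{HLS} constructed a quasicircle which bounds uncountably many stable minimal planes.

\subsection{Other Topological Types:}
Theorem A(3) turns any smooth compactness theorem into a finiteness theorem outside the same set $\B$. Immersed surfaces which are not planes may degenerate to nodal surfaces \cite{F}. For them we have proved isolation, but not finiteness.

\end{document}
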